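\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{Bounded Sections and Admissibility of Hodge-Pink Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
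We give a short proof of Hartl's theorem that weakly admissible $z$-isocrystals with Hodge-Pink structure come from local shtukas. The hypothesis on the base field is the original one, so the valuation need not be discrete and the residue field need not be perfect. The local shtuka is found as the module of bounded solutions of a system of linear equations. A determinant estimate and a dimension count show that there are enough solutions. No classification of $\sigma$-bundles or isocrystals and no slope filtration is used. The openness of the admissible locus follows from the same argument.
\end{abstract}

\tableofcontents

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Colmez and Fontaine~\cite{CF} proved that a filtered isocrystal over a $p$-adic field comes from a Galois representation as soon as it is weakly admissible. In equal characteristic, filtrations give way to the lattices introduced by Pink~\cite{Pink}, and Galois representations to local shtukas. Let $K$ be a complete rank one valued extension of $\BF_q\ls{\zeta}$ with valuation ring $\CO_K$ and residue field $k$, and fix a section $k\hookrightarrow\CO_K$. Genestier--Lafforgue~\cite{GL} and Hartl~\cite{Hartl} defined a functor $\BH$ from rigidified local shtukas over $\CO_K$ to $z$-isocrystals with Hodge-Pink structure over $K$. We recall it in Section~\ref{SectHP}. Write $\widetilde K$ for the closure of $k^{\rm alg}K$ in a completed algebraic closure of $K$, and consider the condition
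\begin{equation}\tag{$*$}\label{Cond}
\text{no $a\in\widetilde K$ with $0<|a|<1$ is a $q^m$-th power in $\widetilde K$ for every $m$.}
\end{equation}
Our purpose is a simpler proof of the first main theorem of \cite{Hartl}, which is Theorem 2.5.3 there.

\bigskip\noindent
{\bf Theorem~\ref{ThmMain}.} {\it If $K$ satisfies \eqref{Cond}, then $\BH$ is a tensor equivalence from the category of rigidified local shtukas over $\CO_K$ up to isogeny to the category of weakly admissible $z$-isocrystals with Hodge-Pink structure over $K$.}

\bigskip

The only earlier proof we know in this generality is Hartl's, which is modeled on the $p$-adic proofs of Berger~\cite{Berger} and Kisin~\cite{Kisin}. It starts from the Hartl--Pink classification of $\sigma$-bundles over an algebraically closed field~\cite{HP} and from the Dieudonn\'e--Manin classification. It then descends to $K$ by proving an analog of Kedlaya's slope filtration theorem~\cite{Kedlaya}, and finally builds an integral model. Kedlaya's later treatment of slope filtrations~\cite{Kedlaya2} shortens the descent but still rests on a classification theorem, as does the $p$-adic proof of Fargues and Fontaine~\cite{FF}. Closest in spirit to the present article is the elementary method of Genestier and Lafforgue~\cite{GL,GL2}, who iterate a modification of lattices. Their theorem \cite[Th\'eor\`eme 7.3]{GL} assumes that $K$ is discretely valued. See \cite{HK} for a survey.

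The simplification comes from never asking for Frobenius invariant vectors. We look instead for vectors of analytic functions on the punctured unit disc which satisfy a lattice condition at each point $z=\zeta^{q^i}$ and a growth bound at $z=0$. We call them \emph{bounded sections}. Finding them is a linear problem, and it can be solved over $K$ itself. There are three steps.
\begin{enumerate}
\item
Weak admissibility and \eqref{Cond} imply that a non-zero bounded section vanishes more than required at only finitely many of the points $\zeta^{q^i}$. One sees this on the determinant of its Frobenius iterates (Sections~\ref{SectSections} and \ref{SectWA}).
\item
So the linear system has no non-zero solution once a sparse set of equations is added. A dimension count then shows that, up to finitely many equations, the original system is a small perturbation of a triangular one. This yields many solutions (Section~\ref{SectExistence}).
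\item
A tuple of solutions whose reduced determinant has minimal order is a basis of the desired local shtuka (Section~\ref{SectShtuka}).
\end{enumerate}
Step (b) is the new point, and it replaces both the classification and the descent. The argument needs no induction on the rank and no separate treatment of extensions. Its only outside inputs are three textbook facts of non-archimedean analysis, which are stated in the appendix.

Step (b) also expresses admissibility by inequalities. This gives a short proof of the openness asserted in Hartl's second main theorem \cite[Theorem 3.2.2]{Hartl}.

\bigskip\noindent
{\bf Theorem~\ref{ThmOpen}.} {\it In a family of Hodge-Pink structures on a fixed $z$-isocrystal, the admissible locus is Berkovich open.}

\bigskip

We do not treat the universal local system and local shtuka of \cite[\S3.4]{Hartl}.

Several ingredients are borrowed. Propagating the Hodge-Pink lattice by Frobenius is Berger's construction, in the form used in \cite{GL,Hartl}. Proposition~\ref{PropRational} is a version of \cite[Proposition 2.5.2]{Hartl} with a different proof. Applying weak admissibility to the subobject spanned by solutions goes back to \cite[\S4]{CF}, and the determinant of iterates is used as in Shidlovskii's lemma~\cite{Shidlovskii}. Step (b) counts leading terms as in the theory of standard bases, and was suggested by the Garden of Eden theorem for linear cellular automata~\cite{CC}.

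%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded Sections}

In this chapter we write all objects in terms of matrices, define bounded sections, and estimate their determinants.

\subsection{Notation}

Let $K$ be a complete rank one valued extension of $\BF_q\ls{\zeta}$. We write $\CO$ for its valuation ring, $\kappa$ for its residue field, and $v$ for its valuation with $v(\zeta)=1$. We fix a subfield $k\subset\CO$ containing $\BF_q$. In Theorem~\ref{ThmMain} it maps isomorphically onto $\kappa$, and we then write $k=\kappa$. Smaller fields $k$ are needed only for Theorem~\ref{ThmOpen}. Put
\[
R:=\Bigl\{\,\sum_{j\in\BZ}a_jz^j \text{ convergent on }0<|z|<1:\ a_j\in\CO\,\Bigr\},\qquad
\zeta_i:=\zeta^{q^i},\qquad t:=\prod_{i\ge0}\Bigl(1-\frac{\zeta_i}{z}\Bigr)\in R.
\]
The ring $R$ contains $\CO\ps{z}[z^{-1}]$ and hence $k\ls{z}$. Its endomorphism $\sigma:f\mapsto f^\sigma$ raises the coefficients to the $q$-th power. A bar denotes the reduction $R[t^{-1}]\to\kappa\ls{z}$; note that $\bar t=1$. Zeros and poles always refer to the punctured disc $0<|z|<1$.

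For real $s>0$ and $f=\sum a_jz^j\in R$ we set
\[
\ord_s f:=\min_j\bigl(j+v(a_j)/s\bigr).
\]
This is a rescaled Gauss valuation, so it extends to a valuation of $\Frac R$. For a matrix we take the minimum over the entries. We have $\ord_{qs}f^\sigma=\ord_sf$, and $\ord_s=\ord_z$ on $k\ls{z}$. For $f\in R$ the function $s\mapsto\ord_sf$ is non-increasing, with limit $\ord_zf:=\inf\{j:a_j\ne0\}$ as $s\to\infty$. In particular
\begin{equation}\label{EqMero}
f\in R\text{ lies in }\CO\ps{z}[z^{-1}]\quad\Longleftrightarrow\quad \ord_{q^m}f\text{ is bounded below for }m\ge0.
\end{equation}
We also note that
\begin{equation}\label{EqT}
\ord_{q^m}t=\sum_{i<m}(q^{i-m}-1)\le 1-m.
\end{equation}

\begin{lemma}\label{LemmaDiv}
Let $f,g\in R$ with $\bar g\ne0$. If $f/g$ has no pole, then $f/g\in R$.
\end{lemma}

\begin{proof}
By Fact~\ref{FactDisc}, $f/g$ is a convergent Laurent series $\sum c_jz^j$ over $K$. For $s\le1$ we have $\ord_sf-\ord_sg\ge c:=\ord_1f-\ord_z\bar g$. Thus $v(c_j)\ge s(c-j)$, and $s\to0$ gives $c_j\in\CO$.
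\end{proof}

\subsection{Hodge-Pink Structures and Local Shtukas}\label{SectHP}

Taylor expansion embeds $R$ into $K\ps{z-\zeta_i}$, compatibly with the maps $\sigma:K\ps{z-\zeta_i}\to K\ps{z-\zeta_{i+1}}$. Put $P_i:=K\ps{z-\zeta_i}^n$. After a choice of bases, the definitions of \cite[\S\S2.1--2.3]{Hartl} read as follows.

\begin{definition}
A \emph{$z$-isocrystal with Hodge-Pink structure} of rank $n$ is a pair $D=(b,\Fq)$, where $b\in\GL_n(k\ls{z})$ and $\Fq$ is a $K\ps{z-\zeta}$-lattice in $K\ls{z-\zeta}^n$. Its Frobenius is $Ff:=bf^\sigma$. A \emph{morphism} $(b',\Fq')\to(b,\Fq)$ is a matrix $\varphi$ over $k\ls{z}$ with $\varphi b'=b\varphi^\sigma$ and $\varphi^\sigma\Fq'\subset\Fq$. It is a \emph{strict subobject} if $\varphi$ is injective and $\Fq'$ is the preimage of $\Fq$.

The integers $t_N(D)$ and $t_H(D)$ are defined by
\[
t_N(D)=\ord_z\det b,\qquad \wedge^n\Fq=(z-\zeta)^{-t_H(D)}\wedge^nP_0 .
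\]
One calls $D$ \emph{weakly admissible} if $t_H(D)=t_N(D)$ and $t_H(D')\le t_N(D')$ for all strict subobjects $D'$.
\end{definition}

\begin{definition}
Let $k=\kappa$. A \emph{rigidified local shtuka} is a pair of matrices $A\in\GL_n(\CO\ps{z}[\frac1{z-\zeta}])$ and $C\in\GL_n(R[t^{-1}])$ with $CA=\bar AC^\sigma$ and $\bar C=1$. A \emph{morphism} $(A',C')\to(A,C)$ in the category up to isogeny is a matrix $Y$ over $\CO\ps{z}[z^{-1}]$ with $YA'=AY^\sigma$ and $CY=\bar YC'$. The functor $\BH$ is given by
\[
\BH(A,C):=(\bar A,\;C^\sigma A^{-1}P_0),\qquad\BH(Y):=\bar Y.
\]
The objects of its essential image are called \emph{admissible}.
\end{definition}

These formulas commute with Kronecker products, so $\BH$ is a tensor functor. Given $D=(b,\Fq)$, we define lattices $Q_i\subset K\ls{z-\zeta_i}^n$ by
\[
Q_0:=b\,\Fq,\qquad Q_{i+1}:=K\ps{z-\zeta_{i+1}}\cdot F(Q_i).
\]
We abbreviate $b_m:=b\,b^\sigma\cdots b^{\sigma^{m-1}}$ and $A_m:=A\,A^\sigma\cdots A^{\sigma^{m-1}}$.

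\begin{definition}
A \emph{model} of $D$ is a pair $A\in\GL_n(\CO\ps{z}[\frac1{z-\zeta}])$, $U\in\GL_n(R[t^{-1}])$ with $UA=bU^\sigma$ and $UP_0=Q_0$.
\end{definition}

For $k=\kappa$, an object is admissible if and only if it has a model. Indeed, an isomorphism $\varphi:\BH(A,C)\to D$ gives the model $(A,\varphi C)$, and a model $(A,U)$ gives the isomorphism $\bar U:\BH(A,\bar U^{-1}U)\to D$. For general $k$ we take the existence of a model as the definition of admissibility.

We call $D$ \emph{effective} if $\Fq\subset P_0$, and \emph{normalized} if in addition $b^{-1}\in z\,M_n(k\ps{z})$. The Tate twist $(z^{-c}b,(z-\zeta)^c\Fq)$ is normalized for large $c$. Twisting preserves weak admissibility. It also preserves admissibility, since a model $(A,U)$ turns into the model $((z-\zeta)^{-c}A,\,t^cU)$.

Let $D$ be effective. Then $Q_i\subset P_i$. As $b$ is invertible over $K\ps{z-\zeta_{i+1}}$, the map $F$ induces isomorphisms
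\begin{equation}\label{EqBaseChange}
\bigl(P_i/(z-\zeta_i)^jQ_i\bigr)\otimes_{K,\sigma}K\;\xrightarrow{\ \sim\ }\;P_{i+1}/(z-\zeta_{i+1})^jQ_{i+1}\qquad(j\ge0).
\end{equation}
In particular $\dim_KP_i/Q_i=-t_H(D)$ for all $i$.

\subsection{Sections and Their Determinants}\label{SectSections}

\begin{definition}
Let $D$ be effective. For $f\in R^n$ put
\[
w(f):=\liminf_{m\to\infty}\,\ord_{q^m}(b_m^{-1}f).
\]
We call $f$ a \emph{bounded section} of $D$, or simply a \emph{section}, if $w(f)>-\infty$ and $f\in Q_i$ for all $i\ge0$. It has an \emph{excess zero} at $\zeta_i$ if $f\in(z-\zeta_i)Q_i$.
\end{definition}

Clearly $w(f+f')\ge\min\{w(f),w(f')\}$, and $w(af)=\ord_za+w(f)$ for $0\ne a\in\CO\ps{z}[z^{-1}]$. From $b_{m+1}^{-1}Ff=(b_m^{-1}f)^\sigma$ we get $w(Ff)=w(f)$. Choose $e\ge0$ with $(z-\zeta)^eP_0\subset Q_0$. Then
\begin{equation}\label{EqPhi}
\Phi:=(z-\zeta)^eF\quad\text{maps sections to sections and preserves }w.
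\end{equation}

\begin{lemma}\label{LemmaFunctorial}
A morphism $\varphi:D'\to D$ of effective objects maps sections to sections. If $\varphi$ is a strict subobject and $f$ is a vector over $R$ such that $\varphi f$ is a section of $D$, then $f$ is a section of $D'$ with the same excess zeros.
\end{lemma}

\begin{proof}
We have $\varphi Q_i'\subset Q_i$ and $b_m^{-1}\varphi=\varphi^{\sigma^m}(b'_m)^{-1}$, which gives the first assertion. For the second, let $\psi$ be a left inverse of the matrix $\varphi$ over $k\ls{z}$. Then $(b'_m)^{-1}f=\psi^{\sigma^m}b_m^{-1}\varphi f$, so $w(f)>-\infty$. The map $P'_i/Q'_i\to P_i/Q_i$ is injective for $i=0$, hence for all $i$ by \eqref{EqBaseChange}. Since $\psi P_i\subset P_i'$, it follows that $Q_i'$ is the full preimage of $Q_i$.
\end{proof}

\begin{lemma}\label{LemmaModel}
Let $(A,U)$ be a model of an arbitrary object $D$. Then
\begin{enumerate}
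\item $UP_i=Q_i$ for all $i$, and $t_H(D)=t_N(D)$;
\item $\ord_{q^m}A_m$ and $\ord_{q^m}A_m^{-1}$ are bounded below;
\item if $D$ is effective, the columns of $U$ are sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows by induction from $U=bU^\sigma A^{-1}$, because $A$ is invertible at $\zeta_i$ for $i\ge1$. As $z-\zeta$ is a prime element of $\CO\ps{z}$, we have $\det A\in(z-\zeta)^a\CO\ps{z}^\times$ for some $a$. Reducing $UA=bU^\sigma$ gives $t_N(D)=a$. Since $\Fq=U^\sigma A^{-1}P_0$ and $U^\sigma$ is invertible at $\zeta$, also $t_H(D)=a$.

(b) Choose $c\ge0$ such that $(z-\zeta)^cA^{\pm1}$ have entries in $\CO\ps{z}$. Then $\ord_sA^{\pm1}\ge-c/s$, and so $\ord_{q^m}A_m^{\pm1}\ge-c\sum_{i<m}q^{i-m}\ge-c$.

(c) By (a), $U$ has no pole, so $U\in M_n(R)$ by Lemma~\ref{LemmaDiv}. Now apply (b) to $b_m^{-1}U=U^{\sigma^m}A_m^{-1}$.
\end{proof}

\begin{proposition}\label{PropDet}
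Let $D$ be effective, and suppose that there is a matrix $U=(f_1,\dots,f_n)$ of sections with $\det U\ne0$. Then $t_N(D)\le t_H(D)$. If $t_N(D)=t_H(D)=-d$, then
\begin{enumerate}
\item $\det U=(t/z)^d\,g_U$ with $g_U\in\CO\ps{z}[z^{-1}]$ and $\ord_zg_U\ge w(f_1)+\dots+w(f_n)$;
\item every non-zero section of $D$ has only finitely many excess zeros.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $d=-t_N(D)$ and $h=-t_H(D)\ge0$. At $\zeta_i$ the function $\det U$ vanishes to order at least $h$, with equality if and only if the columns of $U$ are a basis of $Q_i$. By Lemma~\ref{LemmaDiv} we can write $\det U=(t/z)^hg_U$ with $g_U\in R$. Using \eqref{EqT} and $\ord_z\det b_m=-dm$ we find
\[
\ord_1g_U\;\ge\;\ord_{q^m}g_U\;\ge\;(h-d)\,m+\sum_{a=1}^n\ord_{q^m}(b_m^{-1}f_a).
\]
Letting $m\to\infty$ proves $h\le d$, and proves (a) if $h=d$.

For (b), we may exchange one column of $U$ for the given section and keep $\det U\ne0$. By (a), $g_U$ has a lowest term, which dominates near $z=0$. So for large $i$ we have $g_U(\zeta_i)\ne0$, and the section is part of a basis of $Q_i$.
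\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Criterion for Admissibility}

Throughout this chapter $D$ is normalized of rank $n\ge1$, and $t_H(D)=t_N(D)=-d$. Note that $d\ge n$. We show that property (b) of Proposition~\ref{PropDet} implies admissibility. Condition \eqref{Cond} plays no role here.

\subsection{From Sections to Local Shtukas}\label{SectShtuka}

\begin{proposition}\label{PropShtuka}
If there is an $n\times n$ matrix $U$ of sections with $\det\bar U\ne0$, then $D$ is admissible.
\end{proposition}

\begin{proof}
Let $M$ be the $\CO\ps{z}$-module of sections $f$ with $w(f)\ge0$. By Proposition~\ref{PropDet}, each $n\times n$ matrix $U$ with columns in $M$ has $\det U=(t/z)^dg_U$ with $g_U\in\CO\ps{z}$. Multiplying the given matrix by a power of $z$, we see that $\bar g_U\ne0$ occurs. Choose $U$ so that $\ord_z\bar g_U$ is minimal.

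\smallskip
1. \emph{Let $p$ be a distinguished polynomial and $y\in\CO[z]^n$ with $\deg y<\deg p$. If $Uy/p\in M$, then $y=0$.}

Otherwise divide $y$ by a coefficient of largest absolute value, so that some $\bar y_a\ne0$. By Lemma~\ref{LemmaDiv} the vector $Uy/p$ still lies in $R^n$, and hence in $M$. Substituting it for the $a$-th column of $U$ multiplies $g_U$ by $y_a/p$. This lowers $\ord_z\bar g_U$, a contradiction.

\smallskip
2. \emph{The columns of $U$ are a basis of $M$.}

By Fact~\ref{FactWeierstrass}, $g_U$ is a unit times a distinguished polynomial $p$. By Cramer's rule each $f\in M$ has the form $Ux/p$ with $x\in\CO\ps{z}^n$. Write $x=px'+y$ with $\deg y<\deg p$. Then $Uy/p=f-Ux'\in M$, so $f=Ux'$ by Step 1.

\smallskip
3. \emph{$g_U$ is a power of $z$ times a unit of $\CO\ps{z}$.}

If not, it has a distinguished factor $p\ne z$ which is irreducible over $K$. Suppose that $p=z-\zeta_i$. Then the columns of $U$ are not a basis of $Q_i$, so $Uy\in pQ_i$ for some $0\ne y\in\CO^n$. For any other $p$, the matrix $U$ is singular over $K[z]/(p)$, so $Uy$ vanishes at $p$ for some $0\ne y\in\CO[z]^n$ with $\deg y<\deg p$. In both cases $Uy/p$ lies in every $Q_j$, and in $R^n$ by Lemma~\ref{LemmaDiv}. As $\ord_zp=0$, it lies in $M$. This contradicts Step 1.

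\smallskip
Step 3 shows that $U\in\GL_n(R[t^{-1}])$ and $UP_0=Q_0$. By \eqref{EqPhi} and Step 2 we have $bU^\sigma=UA$ for a matrix $A$ over $\CO\ps{z}[\frac1{z-\zeta}]$. Up to a unit of $\CO\ps{z}$, its determinant is $z^{-d}(t^\sigma/t)^d=(z-\zeta)^{-d}$. So $(A,U)$ is a model. (Compare the use of Langton's method~\cite{Langton} in \cite[Appendix A.6]{Hartl}.)
\end{proof}

\subsection{The Linear Equations for a Section}\label{SectEquations}

We introduce coordinates in which $F$ acts as a shift. The lattices $\Lambda_j:=b_j\,k\ps{z}^n$ increase with $j$, and $\dim_k\Lambda_1/\Lambda_0=d$. Define vectors $g_\nu\in k\ls{z}^n$ for $\nu\in\BZ$ as follows.
\begin{itemize}
\item $g_0,g_{-1},g_{-2},\dots$ are the standard basis vectors multiplied by $1,z,z^2,\dots$, listed by increasing power of $z$.
\item $g_1,\dots,g_d\in\Lambda_1$ represent a basis of $\Lambda_1/\Lambda_0$.
\item $g_{\nu+d}:=Fg_\nu$ for $\nu\ge1$.
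\end{itemize}
The map $F^j$ identifies $(\Lambda_1/\Lambda_0)\otimes_{k,\sigma^j}k$ with $\Lambda_{j+1}/\Lambda_j$. So the $g_\nu$ with $jd<\nu\le(j+1)d$ represent a basis of $\Lambda_{j+1}/\Lambda_j$, whether or not $k$ is perfect.

Fix a real number $0<\rho<1$ and define weights
\[
\omega_\nu:=1\quad(\nu\le0),\qquad\omega_\nu:=\rho^{\,q^{\nu/d}}\quad(\nu\ge1).
\]
Thus $\omega_{\nu+d}=\omega_\nu^q$ for $\nu\ge1$. Let $X$ be the Banach space of sequences $u=(u_\nu)_{\nu\in\BZ}$ in $K$ with $\|u\|:=\sup|u_\nu|/\omega_\nu<\infty$. It is the continuous dual of the space $V$ of sequences $(\lambda_\nu)$ with $|\lambda_\nu|\omega_\nu\to0$ for $\nu\to\pm\infty$, normed by $\|\lambda\|:=\max|\lambda_\nu|\omega_\nu$. For $u\in X$ we put
\[
f_u:=\sum_{\nu\in\BZ}u_\nu g_\nu.
\]

\begin{lemma}\label{LemmaCoordinates}
If $\|u\|\le1$, this sum converges in $R^n$ for every $\ord_s$, and $w(f_u)>-\infty$. If moreover $u\ne0$, then $f_u\ne0$.
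\end{lemma}

\begin{proof}
The terms with $\nu\le0$ sum to a vector over $\CO\ps{z}$, and $b_m^{-1}$ preserves such vectors. Write $\rho=|\zeta|^\varepsilon$ and $c=-\ord_zb$. For $j\ge0$ and $jd<\nu\le(j+1)d$ we have $g_\nu\in\Lambda_{j+1}$, whence
\[
\ord_s(u_\nu\,b_m^{-1}g_\nu)\;\ge\;\varepsilon q^j/s-c\cdot\max\{0,\,j+1-m\}.
\]
For $m=0$ this proves convergence. For $s=q^m$ the right side depends only on $j-m$ and is bounded below. So $w(f_u)>-\infty$.

Suppose that $f_u=0$ and $u\ne0$. Then $u_\nu\ne0$ for some $\nu\ge1$, and $\sum_{\nu\ge1}u_\nu g_\nu$ has no negative powers of $z$. Divide this sum by a largest $u_\nu$ with $\nu\ge1$, and reduce. Since $u_\nu\to0$ for $\nu\to\infty$, we obtain a finite non-trivial relation over $\kappa$ among the $g_\nu$, $\nu\ge1$, modulo $\kappa\ps{z}^n$. But they are linearly independent modulo $\Lambda_0$.
\end{proof}

The equations for a section, and for an excess zero, are the elements of the dual spaces
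\[
W_i:=(P_i/Q_i)^\vee\;\subset\;E_i:=\bigl(P_i/(z-\zeta_i)Q_i\bigr)^\vee.
\]
These have dimensions $d$ and $d+n$ over $K$. Put $W:=\bigoplus_{i\ge0}W_i$ and $E:=\bigoplus_{i\ge0}E_i$. By \eqref{EqBaseChange} there is a $\sigma$-linear map $\tau:E\to E$ with $\tau E_i\subset E_{i+1}$, $\tau W_i\subset W_{i+1}$ and
\begin{equation}\label{EqTau}
(\tau\ell)(Ff)=\ell(f)^q\qquad\text{for all }f\in R^n.
\end{equation}

A form $\ell\in E_i$ is a finite combination of Taylor coefficients at $\zeta_i$. So $v(\ell(f))\ge q^i\ord_{q^i}f-c_\ell$ for a constant $c_\ell$. Now $\ord_zg_\nu\to\infty$ for $\nu\to-\infty$, and $\ord_zg_\nu$ decreases at most linearly for $\nu\to\infty$. Hence for every $\ell\in E$ the sequence $(\ell(g_\nu))_\nu$ lies in $V$, and $\ell(f_u)=\sum u_\nu\ell(g_\nu)$. By the Chinese remainder theorem $\ell$ is determined by its values on $K[z]^n$. We may therefore regard $E$ as a subspace of $V$.

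\begin{definition}
The \emph{degree} of $0\ne\lambda\in V$ is the largest $\nu$ with $|\lambda_\nu|\omega_\nu=\|\lambda\|$. For a subspace $V'\subset V$ we write $\deg V'$ for the set of degrees of its non-zero elements.
\end{definition}

\begin{lemma}\label{LemmaDegree}
\begin{enumerate}
\item A non-trivial linear combination of vectors with distinct degrees is non-zero and has one of these degrees.
\item For subspaces $V'\subset V''$ of $V$, the set $\deg V''\smallsetminus\deg V'$ has at most $\dim V''/V'$ elements.
\item If $\ell\in E$ has degree $\nu\ge1$, then $\tau\ell$ has degree $\nu+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the summands of largest norm take the one of largest degree. The sum has the same norm and degree as this summand.

(b) By (a), vectors with distinct degrees outside $\deg V'$ are linearly independent modulo $V'$.

(c) For $\mu\ge1$, equation \eqref{EqTau} gives $|\tau\ell(g_{\mu+d})|\,\omega_{\mu+d}=(|\ell(g_\mu)|\,\omega_\mu)^q$. For $\mu\le d$ the vector $g_\mu$ lies in $\Lambda_1=b\Lambda_0$. So it is a $z$-adically convergent $k$-linear combination of the vectors $bg_{\mu'}=Fg_{\mu'}$ with $\mu'\le0$. Thus
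\[
|\tau\ell(g_\mu)|\,\omega_\mu\;\le\;\max_{\mu'\le0}|\ell(g_{\mu'})|^q\;\le\;\|\ell\|^q .
\]
Hence $\|\tau\ell\|=\|\ell\|^q$, and the last index attaining this norm is $\nu+d$.
\end{proof}

\subsection{Existence of Sections}\label{SectExistence}

\begin{theorem}\label{ThmCriterion}
For any choice of $\rho$ the following are equivalent.
\begin{enumerate}
\item $D$ is admissible.
\item Every non-zero section of $D$ has only finitely many excess zeros.
\item Every residue class modulo $d$ contains a positive element of $\deg W$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) follows from Lemma~\ref{LemmaModel}(c) and Proposition~\ref{PropDet}(b).

\medskip\noindent
\emph{(b) implies (c).} Put $N:=n+1$. We add the equations for an excess zero at every $N$-th point, setting
\[
W^{(j)}:=W+E_0+E_N+\dots+E_{(j-1)N}.
\]
Then $\dim W^{(j)}/W=nj$ and $\tau^NW^{(j)}\subset W^{(j+1)}$.

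The union of the $W^{(j)}$ is dense in $V$. Otherwise, by Fact~\ref{FactHB}, it is annihilated by some $u\in X$ with $0<\|u\|\le1$. By Lemma~\ref{LemmaCoordinates}, $f_u$ is then a non-zero section with an excess zero at every $\zeta_{jN}$, contrary to (b).

A close approximation to the $\nu$-th coordinate vector of $V$ has degree $\nu$. So for some $j_0$ the set $\deg W^{(j_0)}$ contains $1,\dots,Nd$. By Lemma~\ref{LemmaDegree}(c), the set $\deg W^{(j_0+j)}$ contains $1,\dots,jNd$. Each residue class modulo $d$ has $jN$ members in this range. If (c) failed, Lemma~\ref{LemmaDegree}(b) would give
\[
j(n+1)\;\le\;n(j_0+j)\qquad\text{for all }j,
\]
which is absurd.

\medskip\noindent
\emph{(c) implies (a).} By Lemma~\ref{LemmaDegree}(c) there is an $r\ge0$ with $r+1,\dots,r+d\in\deg W$. Choosing forms of these degrees and applying $\tau$, we obtain $\ell_\nu\in W$ for all $\nu>r$ with
\[
\deg\ell_\nu=\nu,\qquad\ell_\nu(g_\nu)=1,\qquad\ell_{\nu+d}=\tau\ell_\nu.
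\]
In particular $\|\ell_\nu\|=\omega_\nu$, and the $\ell_\nu$ are linearly independent. Their span has finite codimension in $W$. Indeed, let $\ell_{r+1},\dots,\ell_{r+d}$ lie in $W_0\oplus\dots\oplus W_{i}$. Then $W_0\oplus\dots\oplus W_{i+j}$ has dimension $d(i+j+1)$ and contains at least $d(j+1)$ of the $\ell_\nu$. So the codimension is at most $di$.

Let $X_r\subset X$ consist of the sequences supported in $\nu>r$. We claim that
\[
T:X_r\longrightarrow X_r,\qquad u\longmapsto\bigl(\ell_\nu(f_u)\bigr)_{\nu>r}
\]
is a bijective isometry. Split its matrix $(\ell_\nu(g_\mu))$ as $T_-+T_+$ according to whether $\mu\le\nu$ or $\mu>\nu$. The operator $T_-$ is triangular of norm $1$ with ones on the diagonal. Forward substitution shows that it is a bijective isometry. The norm of $T_+$ is at most the supremum of the numbers
\[
\theta_\nu:=\max_{\mu>\nu}|\ell_\nu(g_\mu)|\,\omega_\mu/\omega_\nu .
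\]
We have $\theta_\nu<1$ by the definition of the degree, and $\theta_{\nu+d}=\theta_\nu^q$ by \eqref{EqTau}. Hence $\|T_+\|<1$, and the claim follows from the geometric series.

Give $K[z]^n$ the Gauss norm. For $x\in K[z]^n$ the claim provides a unique $u\in X_r$ such that $\hat x:=x+f_u$ is killed by all $\ell_\nu$, and $\|u\|\le\|x\|$. The map $x\mapsto\hat x$ is $K$-linear. So the $x$ for which $\hat x$ is killed by all of $W$ form a subspace of finite codimension. For $a=1,\dots,n$ we can therefore pick $x_a$ in this subspace which has norm $1$ and vanishes outside the $a$-th coordinate. By Lemma~\ref{LemmaCoordinates}, $\hat x_a$ is a section. It has the same reduction as $x_a$, because $\omega_\nu\le\rho$ for $\nu>r$. Thus $(\hat x_1,\dots,\hat x_n)$ reduces to a diagonal matrix with non-zero determinant, and Proposition~\ref{PropShtuka} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
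\section{The Main Theorems}

We now derive the two theorems of the introduction, the first from criterion (b) and the second from criterion (c) of Theorem~\ref{ThmCriterion}.

\subsection{Weakly Admissible Implies Admissible}\label{SectWA}

In this section $k=\kappa$. Condition \eqref{Cond} enters only through the following proposition.

\begin{proposition}\label{PropRational}
Assume \eqref{Cond}. Then every $F$-stable subspace $S$ of $(\Frac R)^n$ has a basis in $k\ls{z}^n$.
\end{proposition}

\begin{proof}
Let $K_m$ be the set of elements of $K$ which are $q^m$-th powers in $\widetilde K$. It is a closed subfield of $K$ containing $k$. We have $\bigcap_mK_m=k$. Indeed, if $a$ lies in the intersection and $|a|\le1$, then so does $a-\bar a$, which is zero by \eqref{Cond}. If $|a|>1$, consider $a^{-1}$.

Let $Y$ be an $n\times r$ matrix over $R$ whose columns are a basis of $S$. After permuting coordinates, $S$ has a unique basis matrix $Z$ whose top $r\times r$ block is the identity. For every $m$ the matrix $F^mY=b_mY^{\sigma^m}$ has rank $r$, so it is again a basis matrix of $S$. Its entries have coefficients in $K_m$. By Cramer's rule, a given entry of $Z$ can thus be written, for every $m$, as a quotient $x_m/y_m$ of elements of $R$ with coefficients in $K_m$.

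Choose $s>0$ such that for each $m$ the minimum defining $\ord_sy_m$ is attained by a single term. This excludes only countably many $s$. We work in the ring of series $\sum_{j\in\BZ} a_jz^j$ over $K$ with $j+v(a_j)/s\to\infty$ for $j\to\pm\infty$. There $y_m$ is inverted by a geometric series, so $x_my_m^{-1}$ has coefficients in $K_m$. This element does not depend on $m$. Hence its coefficients lie in $k$, and convergence forces them to vanish for $j\ll0$. So $Z$ has entries in $k\ls{z}$. (Compare \cite[Proposition 2.5.2]{Hartl}.)
\end{proof}

\begin{theorem}\label{ThmMain}
If $K$ satisfies \eqref{Cond}, then $\BH$ is a tensor equivalence from the category of rigidified local shtukas over $\CO$ up to isogeny to the category of weakly admissible $z$-isocrystals with Hodge-Pink structure over $K$.
\end{theorem}

\begin{proof}
1. \emph{Weakly admissible objects are admissible.}
We may assume that $D$ is normalized and non-zero. We verify criterion (b) of Theorem~\ref{ThmCriterion}. Let $f\ne0$ be a section. By \eqref{EqPhi} all $\Phi^jf$ are sections, and their span $S$ over $\Frac R$ is $F$-stable. By Proposition~\ref{PropRational}, $S$ comes from an $F$-stable subspace of $k\ls{z}^n$. This defines a strict subobject $D'$ of rank $\dim S$, which is again effective. By Lemma~\ref{LemmaFunctorial} the $\Phi^jf$ are sections of $D'$, and they span $S$. So Proposition~\ref{PropDet} applies to $D'$ and gives $t_N(D')\le t_H(D')$. Weak admissibility turns this into an equality. By Proposition~\ref{PropDet}(b) and Lemma~\ref{LemmaFunctorial}, $f$ has only finitely many excess zeros.

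\smallskip
2. \emph{Admissible objects are weakly admissible.}
We may assume that $D$ is effective, with model $(A,U)$. Then $t_H(D)=t_N(D)$ by Lemma~\ref{LemmaModel}. Let $D'$ be a strict subobject, and let $\pi:D\to D''$ be the quotient by $D'$, equipped with the image lattice. Then $D''$ is effective, and $\pi U$ is a matrix of sections of $D''$ of full rank. Proposition~\ref{PropDet} gives $t_N(D'')\le t_H(D'')$. Both invariants are additive, so $t_H(D')\le t_N(D')$.

\smallskip
3. \emph{The functor is fully faithful.}
Let $\varphi:\BH(A',C')\to\BH(A,C)$ be a morphism. Its only possible preimage is the matrix $Y:=C^{-1}\varphi C'$ over $R[t^{-1}]$, which satisfies $\bar Y=\varphi$ and $YA'=AY^\sigma$. By Lemma~\ref{LemmaModel}(a) and $\varphi Q_i'\subset Q_i$ it has no pole. So its entries lie in $R$ by Lemma~\ref{LemmaDiv}. By Lemma~\ref{LemmaModel}(b), the equation $Y=A_mY^{\sigma^m}(A'_m)^{-1}$ bounds $\ord_{q^m}Y$ from below. By \eqref{EqMero} the entries of $Y$ lie in $\CO\ps{z}[z^{-1}]$, as required.
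\end{proof}

\subsection{Openness of the Admissible Locus}

Let $k\supset\BF_q$ be a field, let $b\in\GL_n(k\ls{z})$, and let $B$ be an affinoid $k\ls{\zeta}$-algebra with Berkovich spectrum $\mathcal M(B)$. Up to a Tate twist, a \emph{family of Hodge-Pink structures} over $B$ is a submodule $\Fq\subset B\ps{z-\zeta}^n$ whose quotient is killed by a power of $z-\zeta$ and is finite locally free over $B$. Each $y\in\mathcal M(B)$ gives an object $D_y=(b,\Fq_y)$ over the completed residue field $K_y$. Every point of the spaces of Hodge-Pink structures in \cite[\S3.1]{Hartl} has an affinoid neighborhood on which the universal structure is of this form.

\begin{remark}
The ring of integers of $K_y$ comes with no section of its residue map. This causes no ambiguity, because admissibility is insensitive to complete extensions of $K$. Indeed, Gaussian elimination gives each $W_0\oplus\dots\oplus W_i$ a basis with distinct degrees, so $\deg W$ is unchanged by Lemma~\ref{LemmaDegree}(a). One may thus test admissibility over an algebraically closed field, where a section extending $k$ exists.
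\end{remark}

\begin{theorem}\label{ThmOpen}
The set of $y\in\mathcal M(B)$ for which $D_y$ is admissible is open.
\end{theorem}

\begin{proof}
Let $D_x$ be admissible. After twisting and shrinking around $x$, we may assume that all $D_y$ are normalized and that $B\ps{z-\zeta}^n/\Fq$ is free over $B$. Its rank is $d=-\ord_z\det b$ by Lemma~\ref{LemmaModel}(a). The definition of $W$ then makes sense over $B$. It yields a free $B$-module $W_B$ whose fiber at $y$ is the space $W$ of $D_y$. An element $\ell\in W_B$ is a finite $B$-linear combination of Taylor coefficients. So $|\ell(g_\nu)|_y\,\omega_\nu\to0$ for $\nu\to\pm\infty$, uniformly in $y$ and locally uniformly in $\rho$.

By Theorem~\ref{ThmCriterion} there are $\ell_1,\dots,\ell_d\in W_B\otimes_BK_x$ whose degrees $\nu_1,\dots,\nu_d$ are positive and distinct modulo $d$. Increasing $\rho$ multiplies $\omega_\nu$ by a factor which is $1$ for $\nu\le0$ and strictly increasing for $\nu\ge0$. After a sufficiently small increase we therefore have
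\[
|\ell_a(g_\nu)|_x\,\omega_\nu\;<\;|\ell_a(g_{\nu_a})|_x\,\omega_{\nu_a}\qquad\text{for all $a$ and all }\nu\ne\nu_a.
\]
These inequalities survive small perturbations and rescalings of the $\ell_a$. Since fractions of elements of $B$ are dense in $K_x$, we may assume that $\ell_a\in W_B$. By the uniform convergence, only finitely many of the inequalities matter near $x$. So they all hold on a neighborhood of $x$, and there $D_y$ is admissible by Theorem~\ref{ThmCriterion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Background from Non-Archimedean Analysis}

The three facts below are classical. We include proofs of the last two, because they are often stated only for discretely valued or spherically complete fields. A monic polynomial $p\in\CO[z]$ is \emph{distinguished} if $\bar p$ is a power of $z$.

\begin{fact}[See \cite{Lazard}]\label{FactDisc}
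The points of the rigid analytic punctured disc $0<|z|<1$ over $K$ correspond to the distinguished polynomials $p\ne z$ which are irreducible over $K$. The local ring at $p$ is a discrete valuation ring with uniformizer $p$ and residue field $K[z]/(p)$. If a quotient of two Laurent series converging on the punctured disc has no pole, it is again such a series.
\end{fact}

\begin{fact}[Weierstrass]\label{FactWeierstrass}
Let $g\in\CO\ps{z}$ with $\delta:=\ord_z\bar g<\infty$. Every element of $\CO\ps{z}$ is uniquely of the form $gx+y$ with $x\in\CO\ps{z}$, $y\in\CO[z]$ and $\deg y<\delta$. Moreover $g$ is a unit times a distinguished polynomial.
\end{fact}

\begin{proof}
Write $g=g'+z^\delta g''$ with $\deg g'<\delta$. Then $g''$ is a unit, and $g'$ has Gauss norm less than $1$. So $(x,y)\mapsto gx+y$ differs from the bijective isometry $(x,y)\mapsto z^\delta g''x+y$ by a strict contraction, and is bijective. Write $z^\delta=gx+y$. Reduction shows that $\bar y=0$ and that $x$ is a unit. Thus $g=x^{-1}(z^\delta-y)$.
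\end{proof}

\begin{fact}[Hahn--Banach]\label{FactHB}
Let $V$ be an ultrametric normed $K$-vector space with a dense subspace of countable dimension. Every subspace which is not dense is killed by a non-zero continuous linear form.
\end{fact}

\begin{proof}
Dividing by the closure of the subspace, we need only find a non-zero continuous form when $V\ne0$. Choose a finite or infinite chain $V_1\subset V_2\subset\dots$ with dense union and $\dim V_j=j$. As $V_j$ is closed, there is an $x_j\in V_{j+1}\smallsetminus V_j$ with $\|x_j\|\le(1+2^{-j})\operatorname{dist}(x_j,V_j)$. Extending a form from $V_j$ to $V_{j+1}$ by $x_j\mapsto0$ multiplies its norm by at most $1+2^{-j}$. The product of these factors converges. So any non-zero form on $V_1$ extends continuously to $V$.
\end{proof}

\end{document}
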